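\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}

\title{Succinct Dynamic Perfect Hashing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the space needed for dynamic perfect hashing up to lower-order terms. The task is to maintain at most $n$ keys from a universe of size $u$ under insertions and deletions, giving each key a distinct, stable hashcode from a range of size $n+t$. The optimal space was known up to a constant factor. We show that it is $(1+o(1))\Lambda$ bits per key as $\Lambda\to\infty$, where $\Lambda=\log\frac nt+\log\log\frac un$, or $\Lambda=\log\frac ut$ if membership queries are also supported. This space is attained with every operation taking constant time with high probability. Our lower bound is $n\Lambda-O(n)$ bits, and its proof also determines the space for dynamic retrieval to within $O(n)$ bits. The natural guess that $n\Lambda+O(n)$ bits suffice turns out to be false: with membership and $t\ge\log n$, there is a second-order term of $\Theta(n\log\log\frac nt)$ bits, even for randomized data structures facing an oblivious adversary.
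\end{abstract}

\section{Introduction}

A dynamic dictionary represents a set $S$ of at most $n$ keys from $[u]=\{0,\dots,u-1\}$ while keys are inserted and deleted. The memory it needs depends on what it is asked. Demaine, Meyer auf der Heide, Pagh and P\v{a}tra\c{s}cu~\cite{dmpp} singled out three kinds of query:

\begin{description}
\item[Membership:] Decide whether a given key belongs to $S$.
\item[Retrieval:] For a key promised to be in $S$, report the $r$-bit value supplied when it was inserted.
\item[Perfect hashing:] For a key promised to be in $S$, report its \emph{hashcode} in $[n+t]$. The data structure chooses the hashcodes. They must be distinct, and a hashcode may not change while its key is present.
\end{description}

They found the optimal space for each combination of queries up to a constant factor. For membership, the constant has since been removed. For perfect hashing it has not, although there the constant matters a great deal. The purpose of a perfect hash function is to spend fewer than $\log n$ bits per key,\footnote{Logarithms are binary, and $\lg x$ stands for $\log(2+x)$.} and when $t=\sqrt n$, a bound of $2\log\frac nt$ bits saves nothing.

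The known solutions hash each key to a bucket that is large enough to overflow rarely. This takes about $(n/t)^2$ positions per bucket, or more. One would like to offer each key only about $n/t$ positions, since one of them should then be free. But a key can be deleted and inserted again, and by then the free positions depend on its own hash values. We show that this dependence can be overcome in constant time, and that it has a small but unavoidable cost in space.

\subsection{Our results}

We start from the following results, which we also use as building blocks.

\begin{theorem}[{\cite[Theorems 3--5 and Section 2.3]{dmpp}}]\label{thm:old}
\
\begin{itemize}
\item[(a)] Perfect hashing can be supported in $O(n\lg\lg\frac un+n\lg\frac nt)$ bits, and together with membership in $O(n\lg\frac un+n\lg\frac nt)$ bits. Queries take constant time, and updates take constant time with high probability.
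\item[(b)] There is a constant $\alpha<1$ such that, for powers of two $u\ge b\ge n$, there is a random bijection from $[u]$ to pairs $(\text{bucket},\text{quotient})\in[b]\times[u/b]$ that occupies $O(n^\alpha)$ words and is evaluated in constant time. At any given time, with high probability, at most $2n^2/b+n^\alpha$ of the current keys found their bucket occupied when they were inserted.
\end{itemize}
\end{theorem}

Assume $u\ge 2n$ and $1\le t\le n$, and define
\[
\Lambda=\begin{cases}\log\frac nt+\log\lg\frac un&\text{for perfect hashing alone,}\\[2pt]
\log\frac ut&\text{for perfect hashing with membership.}\end{cases}
\]
Our first result is a lower bound with leading constant one.

\begin{theorem}\label{thm:lb}
Any dynamic dictionary supporting perfect hashing, with or without membership, needs $n\Lambda-O(n)$ bits in expectation. Any dynamic dictionary supporting retrieval of $r\ge1$ bits needs $nr+n\log\lg\frac un-O(n)$ bits in expectation.
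\end{theorem}

Our main result matches it, with the time bounds of Theorem~\ref{thm:old}(a).

\begin{theorem}\label{thm:main}
There is a dynamic dictionary supporting perfect hashing, with or without membership, that uses $n\Lambda+O(n\lg^3\Lambda)$ bits. Queries take constant time in the worst case, and updates take constant time with high probability.
\end{theorem}

For example, if $u=n^2$ and $t=n/\log n$, perfect hashing takes $(2+o(1))\log\log n$ bits per key. It is natural to expect that, at least when time is free, the error term can be lowered to $O(n)$. We disprove this. Let $\lambda=\lg\min\{t,\lg\frac nt\}$.

\begin{theorem}\label{thm:second}
Regardless of running time, perfect hashing needs $n\log\frac nt+\Omega(n\lambda)-O(n)$ bits in expectation, and perfect hashing with membership needs $n\Lambda+\Omega(n\lambda)-O(n)$ bits in expectation.
\end{theorem}

\begin{theorem}\label{thm:space}
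With no bound on running time, $n\Lambda+O(n\lambda)$ bits in expectation suffice for perfect hashing, with or without membership, and $nr+n\log\lg\frac un+O(n)$ bits suffice for retrieval.
\end{theorem}

Table~\ref{summary} collects these bounds. Up to an additive $O(n)$, and for $t\ge\log n$, the optimal space is $n\log\frac ut+\Theta(n\lg\lg\frac nt)$ with membership and $n\log\frac nt+\Theta(n\lg\lg\frac ut)$ without. We do not determine the constant in front of $\lambda$, nor whether the terms $\lambda$ and $\log\lg\frac un$ add up when membership is absent. In constant time, our second-order term is also larger than optimal.

\begin{table}
\centering\small
\begin{tabular}{|l|l|l|l|}
\hline
\textbf{Queries}&\textbf{Lower bound}&\textbf{Upper bound}&\textbf{In constant time}\\ \hline
retrieval&$r+\log\lg\frac un-O(1)$&$r+\log\lg\frac un+O(1)$&\\
perfect hashing&$\max\{\Lambda,\log\frac nt+\Omega(\lambda)\}-O(1)$&$\Lambda+O(\lambda)$&$\Lambda+O(\lg^3\Lambda)$\\
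\quad with membership&$\Lambda+\Omega(\lambda)-O(1)$&$\Lambda+O(\lambda)$&$\Lambda+O(\lg^3\Lambda)$\\ \hline
\end{tabular}
\caption{Bits per key. The upper bound for retrieval is a straightforward use of fingerprints. To our knowledge, the other bounds are new.}
\label{summary}
\end{table}

\subsection{Previous work}

For membership, Arbitman, Naor and Segev~\cite{ans} achieved space $(1+o(1))\log\binom un$ in constant time with high probability. The tradeoff between time and wasted bits was settled in~\cite{bfkkl,llyz}. Sharp space bounds are also known for dynamic filters~\cite{klz}, and for retrieval on a fixed key set with changing values~\cite{hklz}.

For dynamic retrieval, the $\Omega(n\lg\lg\frac un)$ lower bound is due to Mortensen, Pagh and P\v{a}tra\c{s}cu~\cite{mpp}, following Chazelle et al.~\cite{ckrt}. Kuszmaul et al.~\cite{kpxzz} proved a lower bound of $nr+\Omega(n\log\log n)$ for $u\ge n^3$; see~\cite{hklz} for a recent account. Theorem~\ref{thm:lb} supplies the constant and covers all $u\ge2n$. Like these earlier proofs, ours exploits the fact that a key which collides with an earlier key must be recorded in detail.

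For perfect hashing, the bounds of~\cite{dmpp} are, as far as we know, still the best for arbitrary insertions and deletions. Bercea and Even~\cite{be} let the range grow with the set. The \emph{tiny pointers} of Bender et al.~\cite{tiny} solve a closely related problem, in which the owner of a key keeps a short string from which the hashcode is computed. Their length, $\Theta(\lg\frac nt)$ bits, was again determined up to a constant factor. Bansal and Kuszmaul~\cite{bk} showed that an oblivious adversary can use reinsertions to unbalance two-choice load balancing. Their amplification of small biases inspired our proof of Theorem~\ref{thm:second}, as did the degree lower bound for dispersers~\cite{rt}.

Our data structure borrows from online matching in expanders. Feldman, Friedman and Pippenger~\cite{ffp} reserve a match for every vertex that is in danger of being blocked. Bauwens and Zimand~\cite{bz} made this efficient, with logarithmic load, by combining periodic reservations with a greedy rule. Section~\ref{sec:slow} adapts their plan to an almost full table. To reach constant time, we find the endangered keys by list-decoding Trevisan's extractor~\cite{trevisan,rrv,tz}.

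\subsection{Details of the model}

We use the word RAM with words of $\Theta(\lg u)$ bits, and assume that $\log u$ and $r$ are $n^{o(1)}$. The sequence of operations has polynomial length and is fixed before the coins are tossed. Queries do not modify the memory. High probability means $1-n^{-c}$ for any desired constant $c$. The case $t=0$ has the same bounds as $t=1$, because our solutions for $t=1$ do not use the spare hashcode.

In Theorem~\ref{thm:main}, the space is a worst-case bound that includes all hash functions and tables. The tables of Section~\ref{sec:graphs} depend only on the parameters. We show that they exist, and do not count the time to build them or to initialize the structure. With polynomially small probability, an update reports failure.

In Theorems~\ref{thm:lb}, \ref{thm:second} and~\ref{thm:space}, the data structure is always correct and may read a random tape for free. We measure the expected length of its memory at the worst time of the worst sequence. A structure that reports failure can be made always correct as in~\cite{dmpp}: freeze it, track the used hashcodes in bitmaps, and list later keys explicitly. This costs $O(n)$ bits in expectation.

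Throughout, $B=n/t$, $U=u/n$ and $L=\log U$. We use standard concentration bounds, including McDiarmid's inequality and Chernoff bounds for sampling without replacement and for negatively associated variables; see~\cite{dp}.

\section{Three Bipartite Graphs}\label{sec:graphs}

Keys will meet free hashcodes in \emph{bins}. In this section and the next, we call the hashcodes \emph{slots} and the keys \emph{items}. Let $N$ be large, let $\ell$ be a power of two that is a large constant multiple of $\log N$, and put $\eps=1/\ell$. There are $m$ bins, where $m$ is a power of two and $2\ell\le m\le N$.

The first graph ensures that any large set of slots can supply almost all bins.

\begin{lemma}\label{lem:slots}
Let the number of slots be a multiple of $\ell^3m$ and at most $2N$. Each slot can be given a list of $\ell^2$ bins so that:
\begin{itemize}
\item for every set $Z$ of at least $\eps m/2$ bins, fewer than $\ell^3m$ slots have less than an $\eps/4$ fraction of their list in $Z$;
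\item every bin comes first in equally many lists;
\item a slot has, within each of its bins, a \emph{name} of $\log\frac Nm+O(\log\ell)$ bits. Tables of $O(N)$ bits give in constant time the $i$th bin and name of a slot, and the slot with a given bin and name.
\end{itemize}
\end{lemma}

\begin{proof}
Divide the slots into runs of length $\ell^3$. Choose $\ell^2$ random permutations $\pi_i$ of the runs, and store them with their inverses. The $i$th bin of a slot in run $\rho$ is $\pi_i(\rho)\bmod m$. Its name there consists of $i$, $\lfloor\pi_i(\rho)/m\rfloor$ and its offset in the run.

If the first property fails, some $m$ runs have fewer than $\eps m\ell^2/4$ list entries in some set of exactly $\eps m/2$ bins. This is half the expectation, so for fixed runs and bins it has probability at most $e^{-\ell m/16}$. There are at most $(4N)^m$ choices.
\end{proof}

The second graph is an expander. An item with a list of bins is \emph{exposed} to a set $Z$ if at least half of its list lies in $Z$.

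\begin{lemma}\label{lem:items}
Each of $3N$ items can be given a list of $\ell$ bins, stored in a table of $O(N)$ bits, so that at most $\ell^2|Z|$ items are exposed to any set $Z$ of at most $m/8$ bins.
\end{lemma}

\begin{proof}
Let groups of $\ell^2$ items share a random list. A group is exposed to a fixed $Z$ with probability at most $2^\ell8^{-\ell/2}=2^{-\ell/2}$. So the probability that, for some $z\ge1$, some $z$ groups are exposed to some $z$ bins is at most $\sum_z(3Nm2^{-\ell/2})^z<1$.
\end{proof}

In the third graph, the elements with many neighbors in a given set of bins can be found in time close to $m$, however large $N$ is. The proof is the reconstruction argument of~\cite{trevisan,rrv}, with attention to its running time.

\begin{lemma}\label{lem:decode}
For some $Q_0=2^{O((\log\log N)^3)}$, there are a set $Y$ of at most $Q_0$ seeds and a map $\Gamma:[N]\times Y\to[m]$ with the following property. Given a set $Z$ of at most $\eps m$ bins, one can compute in time $Q_0m$ a list of at most $Q_0m$ elements that contains every $z$ with $\Pr_{y\in Y}[\Gamma(z,y)\in Z]>2\eps$.
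\end{lemma}

\begin{proof}
Let $k=\log m$. We use two known objects. The first is a binary code $\mathcal C$ for $[N]$, of length $2^a=\mathrm{polylog}\,N$, for which all codewords that agree with a given word in a $\frac12+\frac\eps k$ fraction of positions can be listed in time $\mathrm{polylog}\,N$~\cite{gs}. The second is a weak design~\cite{rrv}: sets $S_1,\dots,S_k\subseteq[s]$ of size $a$, with $s=O(a^2\log k)$, such that $\sum_{j<i}2^{|S_i\cap S_j|}\le k$ for all $i$. Let $Y=\{0,1\}^s$. The $i$th bit $b_i$ of $\Gamma(z,y)$ is the bit of $\mathcal C(z)$ at position $y|_{S_i}$.

For a string $w$ of at most $k$ bits, let $f(w)$ be the fraction of its $k$-bit extensions that lie in $Z$, and let $\delta(w)=f(w1)-f(w0)$. All these values can be computed in $O(m)$ time, and $f(wb)-f(w)=(2b-1)\delta(w)/2$.

Suppose that $z$ must be listed. As $w$ grows from the empty string to $\Gamma(z,y)$, the mean of $f(w)$ rises by more than $\eps$. So for some $i$ we have $\E_y[(2b_i-1)\delta(b_1\cdots b_{i-1})]>2\eps/k$. Now $\delta$ is the mean of $\mathrm{sign}(\delta-\theta)$ over a uniform $\theta\in[-1,1]$. We can therefore fix $\theta$ and the bits of $y$ outside $S_i$ so that the guess ``$b_i=1$ iff $\delta(b_1\cdots b_{i-1})>\theta$'' is right for more than a $\frac12+\frac\eps k$ fraction of the values of $y|_{S_i}$. Each $b_j$ with $j<i$ is then a function of $y|_{S_i\cap S_j}$, and the truth tables of these functions have at most $k$ bits in total.

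The algorithm tries every $i$, each of the at most $2^k=m$ choices of truth tables, and each of the at most $2^a+1$ thresholds that give different guesses. It list-decodes each resulting word.
\end{proof}

\section{Solution for a Linear Universe}\label{sec:linear}

Most of the difficulty is already present when the universe is so small that every item can have its own field in an array.

\begin{theorem}\label{thm:linear}
For a universe of size $u'$ with $n\le u'\le2n$, perfect hashing can be supported in $u'(\log B+O((\lg\lg B)^3))$ bits, with the time bounds of Theorem~\ref{thm:main}. With no bound on update time, $u'(\log B+O(\lg\lg B))$ bits suffice.
\end{theorem}

If $B$ is at most a constant, this is Theorem~\ref{thm:old}(a). So assume that $B$ is large. We first split the problem into blocks of size polynomial in $B$.

Let $b=b_1^2$, where $b_1=\max\{1,\lfloor\sqrt{n/B^3}\rfloor\}$. View an item as a triple $(\rho,i,j)\in[\lceil u'/b\rceil]\times[b_1]^2$, and call $\rho$ its row. Send it to block $(i',j')$, where $i'=i+\alpha_{\rho,j}$ and $j'=j+\beta_{\rho,i'}$ modulo $b_1$. The shifts $\alpha,\beta$ are independent and uniform, and take $O(n)$ bits. Each block receives one item from each row, and $\rho$ identifies the item within its block. A block has capacity $N=\lfloor(n+t/4)/b\rfloor$ and owns $N+\tau$ slots, where $\tau=\lfloor t/(4b)\rfloor$. It has at most $3N$ items, and $\log N=\Theta(\log B)$.

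An item \emph{overflows} if, upon its insertion, more than $N$ present items map to its block. This is impossible if $b=1$. Otherwise it has probability $e^{-\Omega(B)}$, because the rows are independent. So if $B\ge\log^2n$, there is no overflow with high probability. If $B<\log^2n$, the expected number of present items that overflowed is at most $t/8$. Each of the $O(Nb_1)$ shifts affects this number by $O(Nb_1)$, so by McDiarmid's inequality it is at most $t/4$ with high probability. We give these items the remaining $t/2$ slots using Theorem~\ref{thm:old}(a), in $O(t\log B)=O(n)$ bits.

Now consider one block. Its unassigned slots form the \emph{pool}. We keep a bit mask for every $\log N$ consecutive slots, and a stack of the nonzero masks. In $O(N)$ bits, this lets us add a slot, or remove an arbitrary one, in constant time.

For the second claim of the theorem, let $Q=\ell$. For the first, let $Q\ge Q_0$ be a power of two with $\log Q=\Theta((\log\log N)^3)$. If $\tau<Q^8$, then $b=1$ and $t=O(Q^8)$, and we can afford to store every hashcode explicitly, drawing it from a pool of $n$ slots. Otherwise, let $m$ be the largest power of two not exceeding $\tau/Q^6$, and discard fewer than $\ell^3m$ slots so that Lemma~\ref{lem:slots} applies.

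An item \emph{holds} a slot if its field contains the index of one of its bins and the name of the slot in that bin. This takes $\log B+O(\log Q)$ bits, and is decoded in constant time. An item may hold a slot without using it, and may carry $O(1)$ \emph{marks}. A held slot is released once its item is not using it and is unmarked. Everything else in the block will take $O(N)$ bits. At most $N$ slots are in use, and only $O(Q^5m)=O(\tau/Q)$ others will be outside the pool, so the pool never runs out.

\subsection{The slow allocator}\label{sec:slow}

We describe a deterministic procedure \emph{acquire}$(x)$ that makes $x$ hold a slot if it does not already. Calling it on every insertion proves the second claim of Theorem~\ref{thm:linear}.

Each bin has a \emph{stock} of at most $g=\ell^5$ of its slots, and initially all stocks are full. A \emph{request} by an item takes a slot from one of its bins in Lemma~\ref{lem:items}, chosen as described below. When that slot is released, it returns to the same bin if the bin is not full, and otherwise to the pool.

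Let $\kappa=m/64$. After every $\kappa$ requests we \emph{refill}. We take $2gm$ slots from the pool, put each into one of its bins that is not full, if there is one, and return the rest. Fewer than $\kappa$ bins then remain non-full. Otherwise, by Lemma~\ref{lem:slots}, more than $2gm-\ell^3m>gm$ slots would have been accepted. So at most $2\kappa$ bins are non-full at any time.

Some bins may receive nothing for a long time, and we must protect the items that depend on them. Every call to \emph{acquire} also advances a cyclic scan of the items by one step. One cycle is an \emph{era}, and it contains at most $6N$ requests. Let $D_e$ be the set of non-full bins at the start of era $e$, with $D_{-1}=\emptyset$. When the scan reaches an item exposed to $D_e$, it marks the item, and makes a request for it unless it holds a slot. When the scan reaches an item exposed to neither $D_e$ nor $D_{e-1}$, it removes this mark. By Lemma~\ref{lem:items}, $O(\ell^2m)$ items are marked.

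Items exposed to $D_{e-1}$ hold slots throughout era $e$. Every request in era $e$ therefore comes from an item with at least half of its list outside $D_{e-1}$. Among those bins, the request chooses one with the smallest \emph{counter}. A bin's counter is reset to zero at the start of each era, increases when a slot is taken, and decreases, if positive, when a slot is added. A bin with a positive counter is not full.

\begin{lemma}
No request finds its bin empty.
\end{lemma}

\begin{proof}
Consider the execution up to the first such request. Let $h=4\ell^3$. For a time interval $I$ within an era and $j\ge1$, let $Z_j(I)$ be the set of bins whose counter is at least $jh$ at some time in $I$. Let $z_j(I)\le2\kappa$ be the number of bins for which this holds at the start of $I$. We claim that
\begin{equation}\label{eq:levels}
|Z_j(I)|\le8\kappa\quad\Longrightarrow\quad|Z_{j+1}(I)|\le z_j(I)+|Z_j(I)|/4.
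\end{equation}
Take a bin whose counter starts below $jh$ and reaches $(j+1)h$, and consider the period since it last equaled $jh$. The bin was never full in this period, so each slot that was taken and released during the period came back. Hence at least $h$ slots taken during the period are still held, by distinct items. By the choice of the smallest counter, each of these items is exposed to $Z_j(I)$. There are at most $\ell^2|Z_j(I)|$ exposed items, each with $\ell$ bins, so there are at most $\ell^3|Z_j(I)|/h$ such bins. This proves~\eqref{eq:levels}.

Next, an interval with at most $2^{j-1}\kappa$ requests has $|Z_j(I)|\le4\kappa$. This is clear for $j=1$, and follows inductively by splitting the interval in two and applying~\eqref{eq:levels}. So the bound holds for a whole era at some $j=O(\log N)$. For a whole era $z_j=0$, and~\eqref{eq:levels} then shows that $Z_j$ is empty after $O(\log N)$ more levels.

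The counters are thus $O(h\log N)<g/2$, and a stock loses fewer than $g/2$ slots between the start of an era and any time in it. A bin used in era $e$ was full at the start of era $e-1$ (or initially, if $e=0$), so it is not empty.
\end{proof}

Any $j$ consecutive calls take $O(\ell^7(j+m))$ time, and a release takes constant time.

\subsection{The fast allocator}

We now let an insertion look at a single random bin, and run the slow allocator only in the background. Divide the operations on the block into \emph{windows} of length $W=Q^5m$. Each window has its own stocks, separate from those of the slow allocator.

Divide the items into $n_g=\lceil3N/Q^2\rceil$ groups of size at most $Q^2$. Each block stores its own random permutation $\pi$ of $[n_g]$, and its inverse. Under seed $y$, an item of group $z$ has the bin $\Gamma(\pi(z),y)$. A table of $\Gamma$ on $[n_g]\times Y$ takes $O(N)$ bits.

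Call a bin \emph{popular} if $\Gamma(z,y)$ hits it with probability more than $6/m$, for uniform $z\in[n_g]$ and $y\in Y$. By Lemma~\ref{lem:decode}, any $\eps m/2$ bins are hit with probability at most $2\eps+Qm/n_g\le3\eps$. So fewer than $\eps m/2$ bins are popular.

\paragraph{Preparing a window.}
Take $256W$ slots from the pool, and deal each to a uniformly random bin in its list. Call a bin \emph{poor} if it receives fewer than $16W/m$ slots. By Lemma~\ref{lem:slots}, any fixed set of $\eps m/2$ bins expects at least $63\eps W$ slots, so all of them are poor with probability $e^{-\Omega(\eps W)}$. Summing over at most $2^m$ sets, fewer than $\eps m/2$ bins are poor, except with probability $e^{-Q}$. In that exceptional case, we do nothing more.

Otherwise, apply Lemma~\ref{lem:decode} to the set $Z$ of bins that are popular or poor. For each of the at most $Q^3m$ items whose group is mapped by $\pi$ into the resulting list, mark the item for this window and call \emph{acquire}.

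\paragraph{Operations.}
An inserted item that holds a slot uses that slot. Otherwise, if it has not yet done so in this window, it makes a \emph{try}: it is marked for this window, draws a random seed, and takes a slot from the window's stock in the corresponding bin. If that stock is empty, or if the item has already tried, it becomes a \emph{stray}. A stray takes any slot from the pool, and the number of the slot is recorded in a separate dictionary shared by all blocks. Deleting a stray returns this slot at once. Deleting any other item puts it on a list.

After a window ends, we return its remaining stocks to the pool, remove its marks, and release the slots of the affected and deleted items where the rule for releases allows. Slots obtained by a try are released to the pool.

During each window, one background process cleans up the previous window and prepares the next. This takes $O(W+\ell^7Q^3m)=O(W)$ time, so a constant number of steps per operation suffices. Only this process runs the slow allocator or releases held slots. An item may succeed in a try while a request for it is being computed, so the last step of a request takes a slot only if the item still holds none.

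\paragraph{Bounding the strays.}
Fix the shifts $\alpha,\beta$. The windows and their operations are then fixed. A present item is a stray only if its try failed in the window of its latest insertion. For the analysis, draw in advance one seed for each item inserted in a window. A try can fail only in the following ways.
\begin{enumerate}
\item The dealing was exceptional. This has probability at most $e^{-Q}$.
\item The chosen bin is in $Z$. An item that tries holds no slot, so it was not listed. This event therefore has probability at most $2\eps$, conditioned on the entire past.
\item The chosen bin is not popular, but the seeds send more than $16W/m$ of the window's items to it. Condition on the item's seed and on the image of its group under $\pi$. Its own group contributes at most $Q^2\le W/m$. The contributions of the other groups lie in $[0,Q^2]$, are negatively associated, and have total mean at most $7W/m$. So the probability is $e^{-\Omega(W/(mQ^2))}\le e^{-Q}$.
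\end{enumerate}
The expected number of strays at a given time is thus at most $3\eps n$. If $b\ge\sqrt n$, the blocks are independent, and Hoeffding's inequality gives a bound of $4\eps n$ with high probability. If $b<\sqrt n$, then $Q\ge\log^2n$, so with high probability the first and third events never occur. Azuma's inequality, applied to the second event, gives the same bound.

By Theorem~\ref{thm:old}(a), the strays and their $O(\log N)$-bit slot numbers fit in $O(\eps n\log N)=O(n)$ bits. This completes the proof of Theorem~\ref{thm:linear}.

\section{Solution for General Universes}

The plan is to give each present key a distinct, stable \emph{identifier} from a range only slightly larger than $n$, and to apply Theorem~\ref{thm:linear} to the identifiers. The two layers use independent coins. Rounding $u$ up to a power of two costs $O(n)$ bits.

Let $A\ge\Lambda$ be a power of two that is $\Theta(1+\Lambda)$ and exceeds a large constant. Our identifiers lie in $[n+O(n/A)]\subseteq[2n]$, so the second layer takes $n\log B+O(n(\lg\lg B)^3)$ bits. To prove Theorem~\ref{thm:main}, it remains to implement the first layer. We follow the reduction of~\cite[Section 4]{dmpp}.

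\subsection{With membership}\label{sec:memb}

If $u=O(nA)$, Theorem~\ref{thm:old}(a) with $n/A$ spare hashcodes provides identifiers in $O(n\log A)$ bits.

Otherwise, use Theorem~\ref{thm:old}(b) with $\Theta(nA)$ buckets, and at least $nA$. Store the set of occupied buckets using Theorem~\ref{thm:old}(a), again with $n/A$ spare hashcodes and $O(n\log A)$ bits. The hashcode of a bucket is the identifier of the key that occupies it, and an array indexed by identifiers stores that key's quotient.

A key that finds its bucket occupied goes to a second instance of Theorem~\ref{thm:old}(a), which supports membership and has its own range of $6n/A$ identifiers. With high probability there are at most $3n/A$ such keys. Queries and deletions consult the second instance first. A key that is not there is present exactly when its bucket is occupied and the stored quotient is its own. The total space is $(1+O(1/A))\,n\log\frac un+O(n\log A)=n\log\frac un+O(n\log A)$.

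\subsection{Without membership}

If $u=O(nLA)$, use the previous structure. Otherwise, hash to $\Theta(nLA)$ buckets by Theorem~\ref{thm:old}(b). Store the occupied buckets in the structure of Section~\ref{sec:memb}, which takes $n\log L+O(n\log A)$ bits.

With high probability, $O(n/(LA))$ present keys found their bucket occupied. They get identifiers from a separate instance of Theorem~\ref{thm:old}(a) with membership, in $O(n)$ bits. A present key that is not in this instance has the identifier of its bucket. This completes the proof of Theorem~\ref{thm:main}.

\subsection{Without time bounds}

We now prove Theorem~\ref{thm:space}. Each present key is represented by a \emph{record}. With membership, the record is the key itself, and the set of records is encoded in $n\log\frac un+O(n)$ bits.

Without membership, the record is a random fingerprint in $[n\lceil L\rceil]$. If that fingerprint is already stored, the record is the key itself, and such keys are checked first. Their expected number is at most $n/L$. Since $k\log(eu/k)$ is concave, all records take $n\log L+O(n)$ bits in expectation.

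For retrieval, list the values in the order of the records. If $t\le\lg B$, list the hashcodes in the same way, at $\log B+O(\lambda)$ bits each.

Otherwise we use tiny pointers~\cite{tiny}. For any $\delta$, with $O(n)$ bits of metadata, they give each of up to $n$ keys a distinct, stable position in $[n/(1-\delta)]$, with high probability. The position is computed from the key and a string of expected length $O(1+\log\frac1\delta)$. Take $\delta=1/(2\lg B)$, list these strings in the order of the records in self-delimiting form, and use the positions as identifiers in the second part of Theorem~\ref{thm:linear}. This adds $n\log B+O(n\lg\lg B)$ bits to the records.

\section{Lower Bound for the Leading Terms}

This section proves Theorem~\ref{thm:lb}. Here and in the next section, we fix the random tape and bound the entropy of the memory under a random sequence of operations. This suffices, because a string of expected length $s$ has entropy at most $s+O(\lg s)$.

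Draw keys $x_1,x_2,\dots$, each uniformly among the keys that differ from the previous $n-1$. Step $T$ deletes $x_{T-n}$, if $T>n$, and inserts $x_T$. Let $M_T$ be the memory after step $T$, and let $g_T(z)$ be its answer to the query $z$, whether or not $z$ is present. Write $s_j$ for the hashcode of $x_j$, and $X_{<j}$ for $(x_1,\dots,x_{j-1})$. We will average over $3n\le T<3n+n\lceil L\rceil$. Sums over $j$ range over $T-n<j\le T$.

Given $X_{<j}$, the key $x_j$ is uniform on at least $u/2$ values, while $s_j$ is one of $t+1$ free hashcodes. With $\eta_{j,T}=H(x_j\mid M_T,X_{<j},s_j)$, the chain rule gives
\[
H(M_T)\ \ge\ \sum_jI(M_T;x_j\mid X_{<j})\ \ge\ n\log\frac u{2(t+1)}-\sum_j\eta_{j,T}.
\]
With membership, $\eta_{j,T}=0$ and we are done. Without it, we show that, on average over $T$,
\begin{equation}\label{eq:goal}
\sum_j\eta_{j,T}\le n\log(U/L)+O(n).
\end{equation}
The idea is that if the memory leaves many candidates for old keys, then new keys often fall among these candidates, and such new keys are cheap to describe.

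\paragraph{Three sets of candidates.}
The sets $G_{j,T}=g_T^{-1}(s_j)$ are disjoint, and $x_j\in G_{j,T}$. By concavity, this already gives~\eqref{eq:goal} if $L<16$, so assume $L\ge16$. Let $\beta=U^{-1/4}$ and $b=\lceil\beta n\rceil$.

Let $p_{j,T}$ be the distribution of $x_j$ given $(M_T,X_{<j},s_j)$, and let $A_{j,T}=\{z:p_{j,T}(z)\ge\beta/U\}$. Then $A_{j,T}\subseteq G_{j,T}$, and
\[
\sum_j\Pr[x_j\notin A_{j,T}]\le\frac\beta U\sum_j\E|G_{j,T}|\le\beta n.
\]
Finally, let $\sigma$ be the largest integer below $j$ that is congruent to $T$ modulo $b$, and put
\[
C_{j,T}=G_{j,T}\cap\bigcup_{T-n<i\le\sigma}A_{i,\sigma}.
\]
All three sets are determined by $(M_T,X_{<j},s_j)$.

\begin{lemma}\label{lem:coll}
$\sum_j\E|C_{j,T}|=O(n\sqrt U)$.
\end{lemma}

\begin{proof}
At most $1/\beta$ values of $\sigma$ exceed $T-n$. Fix one, and let $F=(x_{\sigma+1},\dots,x_T)$. For $T-n<i\le\sigma$, let $e_i$ be the $p_{i,\sigma}$-mass of $\{z:g_T(z)\ne s_i\}$.

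The keys deleted after step $\sigma$ belong to $X_{<i}$, so $M_\sigma$, $X_{<i}$ and $F$ determine $M_T$. Learning $F$ thus confines $x_i$ to a set of $p_{i,\sigma}$-mass $1-e_i$. Hence
\[
\E[e_i]\le\E\Big[\log\frac1{1-e_i}\Big]\le I(x_i;F\mid M_\sigma,X_{<i},s_i)\le I(x_i;F\mid M_\sigma,X_{<i}),
\]
where the last step uses $s_i=g_\sigma(x_i)$. By the chain rule,
\[
\sum_i\E[e_i]\le H(F)-H(F\mid X_{\le\sigma})\le n\log\frac u{u-n+1}=O(n/U).
\]
The sets $C_{j,T}$ with this $\sigma$ are disjoint. Each of their elements $z$ lies in some $A_{i,\sigma}$ and has $g_T(z)\ne s_i$. So their total size is at most $\sum_ie_iU/\beta$, which is $O(n/\beta)$ in expectation.
\end{proof}

\paragraph{Encoding a key.}
Let $a=T-j$ be the age of $x_j$, and set $w_a=\frac bn\lfloor\frac{n-1-a}b\rfloor$ and $\omega_a=(Lw_a+1)/8\le L$. We have $w_a\ge\frac{n-a}{2n}$ for $a\le n-2b$, so $\sum_a\log\omega_a\ge n\log L-O(n)$.

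Describe $x_j$ by the first of the sets $C,A,G$ that contains it, and its rank in that set. Bound the logarithm of the size of the set using $\log y\le\log\theta+y/\theta$, with $\theta$ equal to $\sqrt U$, $U/\omega_a$ and $U$, respectively. Since $\log L\le L/4$, we obtain
\[
\eta_{j,T}\le\log\frac{3U}{\omega_a}-\frac L4\Pr[x_j\in C_{j,T}]+\Pr[x_j\notin A_{j,T}]\log L
+\E\Big[\frac{|C_{j,T}|}{\sqrt U}+\frac{\omega_a|A_{j,T}|}U+\frac{|G_{j,T}|}U\Big].
\]
Let $y_{a,T}=\E|A_{T-a,T}|/U$, so that $\sum_ay_{a,T}\le n$. Summing over $j$ gives
\begin{equation}\label{eq:sum}
\sum_j\eta_{j,T}\le n\log\frac UL+O(n)+\frac L8\Big(\sum_aw_ay_{a,T}-2\sum_j\Pr[x_j\in C_{j,T}]\Big).
\end{equation}

\paragraph{Counting collisions.}
For $1\le k<n/b$, let $Y_{k,T}=\sum_{a<n-kb}y_{a,T}\in[0,n]$. Then $\sum_aw_ay_{a,T}=\frac bn\sum_kY_{k,T}$.

Consider one of the $b$ keys $x_j$ with $\sigma=T-kb$. It lies in $C_{j,T}$ whenever it falls in one of the disjoint sets $A_{i,\sigma}$ with $T-n<i\le\sigma$. These sets are fixed before $x_j$ is drawn, so the probability is at least $Y_{k,\sigma}/n-1/U$. In particular,
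\begin{equation}\label{eq:coll}
2\sum_j\Pr[x_j\in C_{j,T}]\ge\frac bn\sum_kY_{k,T-kb}-\frac nU.
\end{equation}
Shifting $T$ by $kb<n$ changes the average of $Y_{k,T}$ over our range by at most $n/L$. So the parenthesis in~\eqref{eq:sum} averages at most $n/L+n/U$, which proves~\eqref{eq:goal}.

\paragraph{Retrieval.}
Give each key an independent uniform value, included with the key in $X_{<j}$ and $F$, and drop all conditioning on hashcodes. Then $H(M_T)\ge n(r+\log\frac u2)-\sum_j\eta_{j,T}$. Take $G_{j,T}=[u]$ and $A_{j,T}=\{z:p_{j,T}(z)\ge\beta/u\}$, so that $\Pr[x_j\notin A_{j,T}]\le\beta$. Draw an independent uniform index $\iota\in(T-n,T]$, and put
\[
C_{j,T}=\{z\in A_{\iota,\sigma}:g_T(z)\ne g_\sigma(z)\}
\]
if $\iota\le\sigma$, and $C_{j,T}=\emptyset$ otherwise.

Let $e_i$ be the $p_{i,\sigma}$-mass of $\{z:g_T(z)\ne g_\sigma(z)\}$. The proof of Lemma~\ref{lem:coll} again gives $\sum_i\E[e_i]=O(n/U)$, and so $\E|C_{j,T}|=O(n/\beta)=O(u/\sqrt U)$. Multiply the three values of $\theta$ by $n$, and let $y_{a,T}=\E|A_{T-a,T}|/u$. Then~\eqref{eq:sum} holds with $n\log\frac uL$ as its first term.

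The value of $x_j$ differs from $g_\sigma(x_j)$ with probability at least $\frac12$, so~\eqref{eq:coll} holds as well. Averaging over $T$ gives $H(M_T)\ge nr+n\log L-O(n)$.

\section{Lower Bound for the Second-Order Term}

This section proves Theorem~\ref{thm:second}. Let $K=\lfloor\min\{\sqrt t,(\log B)^{1/12}\}\rfloor$, so that $\log K\ge\lambda/12-O(1)$. We may assume that $K$ is large, since otherwise Theorem~\ref{thm:lb} applies.

Insert $n$ arbitrary keys, called \emph{fillers}, and then run $n$ \emph{episodes}. Episode $i$ makes random choices $E_i$ and replaces one filler by a key $x_i$ that is never deleted. Let $s_i$ be the hashcode of $x_i$, and let $M$ be the final memory. Then
\[
H(M)\ge\sum_iI(M;E_i\mid E_{<i})\ge\sum_i\big(H(x_i\mid s_i,E_{<i})-H(x_i\mid M,s_i,E_{<i})\big).
\]
With membership, the subtracted terms vanish. Without it, they sum to at most $n\log\frac un$, because the sets of queries with answer $s_i$ are disjoint.

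Let $u'=u-n$ be the number of absent keys. Each of the last $n/2$ episodes deletes a filler and inserts a random key from these $u'$, which gives $H(x_i\mid s_i,E_{<i})\ge\log\frac{u'}{t+1}$. The theorem follows by applying the next lemma to the other episodes.

\begin{lemma}\label{lem:pump}
If at least $n/2$ fillers remain, there is a random episode, independent of the random tape, whose new key $x$ and hashcode $s$ satisfy $H(x\mid s)\ge\log\frac{u'}t+\log K-O(1)$.
\end{lemma}

The adversary never sees a hashcode. It does know, however, that an inserted key tends to take a hashcode that is cheap for it. By deleting the key, the adversary can hand that hashcode to fillers of its choice. Repeating this sorts the hashcodes, until most keys are offered no cheap one.

\subsection{The episode}

Set
\[
a=\lfloor t/K^2\rfloor,\quad J=K^{10},\quad A=Ja,\quad R=K^{22},\quad C=K^{20},\quad N=K^{30}A,\quad \Sigma=2^{K^{11}}.
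\]
Then $K^8t/2\le A\le K^8t$. Form $C$ \emph{teams} of $k_0=\Sigma N$ fillers each. Their total number $k=Ck_0$ satisfies $k+t\le2^{K^{12}-1}t\le n/2$. Only the $k+t$ hashcodes that are initially free or held by these fillers can change hands. Call this set $V_0$.

Draw $CA$ distinct absent keys uniformly. Give each team a set $X$ of $A$ of them, divided into $J$ \emph{types} of size $a$. Each filler has a \emph{label} in $\mathbb Z^J$, initially zero. A \emph{step} on a set $P$ of $A$ fillers of one team is as follows.
\begin{enumerate}
\item Delete $P$, and insert the team's set $X$.
\item Draw a uniform $w\in\{\pm1\}^J$ and a uniform bijection between $P$ and $X$. A key of type $j$, and the filler matched to it, get the sign $w_j$.
\item Delete the positive keys of $X$, and reinsert the positive fillers. Then do the same for the negative ones.
\item Add $w$ to the label of each positive filler, and $-w$ to the label of each negative filler.
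\end{enumerate}

The full process has $R$ rounds. In each round, every team sorts its fillers by label and cuts the list into $\Sigma$ \emph{sessions} of $N$ fillers. A session is executed as $N/A$ steps on disjoint sets. The round has $\Sigma$ \emph{phases}, and in each phase the teams execute their next sessions one after another.

The episode runs this process until a uniformly random step, and stops after item~1 of that step. It keeps a uniformly random $x\in X$, deletes the rest of $X$, and reinserts $A-1$ fillers of $P$. Its length is $O(nR)$.

Let $q(x\mid s)$ be the conditional distribution of the new key given its hashcode, taken to be zero for hashcodes that never occur. Let $Z=\log(q(x\mid s)u'/t)$. The lemma says that $\E Z\le-\log K+O(1)$.

Call a key \emph{$\theta$-cheap} for $s$ if $q(x\mid s)\ge\theta t/u'$. For a fixed $s$, a uniform absent key is $\theta$-cheap with probability at most $1/(\theta t)$. The function $q$ is fixed, so we may bound the probability of an event for $(x,s)$ by counting how often it occurs in the full process.

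\subsection{Cheap hashcodes are rare}

We show that $\Pr[Z\ge-\log K]=O(1/K)$. Fix a team. Let $c(s)\in\{0,1\}^J$ have $c_j(s)=1$ if some key of type $j$ is $(1/K)$-cheap for $s$. For fixed $s$ we have $\E c_j(s)\le aK/t\le1/K$.

The team inserts $k_0R$ keys of $X$ in the full process, counting repetitions. Let $\gamma$ be the expected fraction of these insertions in which a key, of type $j$ say, gets a hashcode $s$ with $c_j(s)=1$. It suffices to prove $\gamma=O(1/K)$. Consider the potential
\[
\Phi=\sum_y\langle z_y,c(s_y)\rangle,
\]
where $y$ ranges over the team's fillers, $z_y$ is the label of $y$, and $s_y$ is its current hashcode. A session changes $\Phi$ in two ways: the old labels meet new hashcodes, and the labels grow.

\paragraph{The old labels.}
The set of hashcodes of a session's fillers gains at most $t$ new members, namely some that were free when the session began. If all its fillers have the same label, the loss is therefore at most $tJR$. At most $(2R+1)^J$ sessions per round have mixed labels, and each loses at most $NJR$. The loss per round is at most $\Sigma tJR+(2R+1)^JNJR\le2k_0/K$.

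\paragraph{The increments.}
Consider a step, and let $f(s)=\langle w,c(s)\rangle$. The increments contribute the sum of $f$ over the new hashcodes of the positive fillers, minus the same sum for the negative fillers.

Suppose first that the fillers of each sign received exactly the hashcodes released by the keys of that sign. A key of type $j$ with hashcode $s$ would then contribute $w_jf(s)$. Its mean is $c_j(s)$, since $w$ is drawn after $s$ is chosen.

In fact, for each sign, the received and released sets have a symmetric difference of size at most $2t$. Both lie in the set $V$ of hashcodes that are free or held by $X$ before $w$ is drawn, and $|V|=A+t\le2A$. Since $\E f(s)^4\le3J^2$, H\"older's inequality bounds the expected error by
\[
2(2t)^{3/4}(3J^2|V|)^{1/4}=O(A/K).
\]
Summing both effects over the process, the final potential satisfies $\E\Phi\ge k_0R(\gamma-O(1/K))$.

\paragraph{The final potential.}
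The label of a filler is a sum of $R$ independent vectors in $\{\pm1\}^J$, each with mean $\mathbf 1/J$. Hence $\E\|z_y-\frac RJ\mathbf 1\|_1\le J\sqrt R=R/K$.

The team's initial hashcodes were fixed before $X$ was drawn, and at most $t\Sigma R\le k_0/K$ others have joined them. So $\E\sum_y\|c(s_y)\|_1\le2k_0J/K$. It follows that
\[
\E\Phi\le\sum_y\E\Big\|z_y-\frac RJ\mathbf 1\Big\|_1+\frac RJ\,\E\sum_y\|c(s_y)\|_1\le\frac{3k_0R}K.
\]
Comparing the two bounds gives $\gamma=O(1/K)$.

\subsection{Very cheap hashcodes are very rare}

The data structure might still profit by saving a few very cheap hashcodes for keys that it expects to see again. We use many teams to prevent this.

Let $d(s)$ be the number of keys, among all $CA$, that are $K^{80}$-cheap for $s$. For fixed $s$, this is hypergeometric with mean at most $\mu=CA/(K^{80}t)\le1$. Given the phase in which the episode stops, $x$ is uniform among the $CA$ keys. So $\Pr[Z\ge80\log K]$ is at most $1/(CA)$ times the expected sum of $d(s)$ over the hashcodes available in a random phase.

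These hashcodes are of two kinds. The first kind are held by the phase's fillers when it begins. Over the $\Sigma$ phases of a round, they form disjoint subsets of $V_0$. So on average they contribute at most $(k+t)\mu/\Sigma\le2CN\mu$.

The second kind form the set $F$ of $t$ hashcodes that are free when the phase begins. Since $\E2^{d(s)}\le e$, Jensen's inequality gives
\[
\E\sum_{s\in F}d(s)\le t\,\E\log\Big(\frac1t\sum_{s\in V_0}2^{d(s)}\Big)\le t\log\frac{e(k+t)}t\le2tK^{12}.
\]
Dividing both contributions by $CA$, we get $\Pr[Z\ge80\log K]=O(K^{-16})$.

Finally, $x$ is uniform and $s\in V_0$, so $\Pr[Z\ge j]\le2^{-j}(k+t)/t$ for every $j$. Thus $\E\max\{Z-K^{12},0\}=O(1)$. Combining the three estimates,
\[
\E Z\le-\log K+O(1/K)\cdot81\log K+O(K^{-16})\cdot K^{12}+O(1)=-\log K+O(1).
\]
This proves Lemma~\ref{lem:pump}, and with it Theorem~\ref{thm:second}.

\end{document}
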